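# Partial evaluations and ordinary monads as a model for ∞-operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partial evaluations of formal sums, such as the step from $1+4+2$ to $5+2$, are the edges of a bar construction, but this simplicial set is not a quasicategory. Cartesian and Mal'cev monads do have quasicategories as bar constructions, but these are equivalent to ordinary categories. We show that monads on $\mathsf{Set}$ nevertheless realize the higher compositional structure of every one-coloured ∞-operad $P$. There is a finitary monad on $\mathsf{Set}$ which determines $P$, has a quasicategory as the bar construction of every algebra, and reproduces the homotopy coherent bar constructions of the discrete $P$-algebras. In particular, every small ∞-category is equivalent to a full subcategory of a quasicategory of partial evaluations.

This extends to an equivalence of homotopy theories. We consider finitary monads on $\mathsf{Set}$ whose operations have designated inputs, called slots. Inverting the morphisms that induce categorical equivalences of two-sided bar constructions gives the ∞-category of one-coloured ∞-operads. The same holds if we keep only the monads all of whose bar constructions are quasicategories.

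**Contents**

1. Introduction
2. Preliminaries on monads and simplicial spaces
3. Monads with slots and the operads they generate
4. Covers and the compositional structure of their bar constructions
5. Ordinary monads as a model for ∞-operads

## 1. Introduction

The subject of this paper is the higher categorical structure carried by the bar constructions of ordinary algebraic theories. We find that it suffices to model one-coloured ∞-operads.

### Partial evaluations as morphisms

Let $A$ be an algebra of a monad $T$ on $\mathsf{Set}$. Fritz and Perrone [FP] interpreted the edges of the simplicial set $\mathrm{Bar}_T(A)$ as partial evaluations of formal expressions, and its triangles as ways of composing them. Constantin, Fritz, Perrone and Shapiro [CFPS] asked how far this makes the bar construction a higher category. They showed that inner horns may lack fillers already for commutative monoids, and established weaker filler conditions for BC monads.

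Two familiar classes of monads do give quasicategories. For a cartesian monad, $\mathrm{Bar}_T(A)$ is the nerve of a category [CFPS, §4.1]. For a Mal'cev theory, it is a Kan complex [CKP, JP], equivalent to the set $A$. Neither case has any higher homotopy. We are not aware of an earlier example of a bar construction on $\mathsf{Set}$ which is a quasicategory with a non-discrete mapping space.

### Slots, parameters and higher structure

Such examples appear once an expression may depend on its variables in two ways. Some variables fill its *slots*, which behave under substitution like the inputs of an operad. The others are *parameters*. Equations involving parameters can then play the role of higher cells.

We prove the following.

- Every one-coloured ∞-operad $P$ is covered by a finitary monad $T$ on $\mathsf{Set}$ such that $\mathrm{Bar}_T(A)$ is a quasicategory for **every** $T$-algebra $A$. If $A$ is a discrete $P$-algebra, this quasicategory presents the homotopy coherent bar construction $\mathrm{Bar}_P(A)$. The monad $T$ alone determines $P$ (Theorem 5.1.1).
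- The ordinary category of monads with slots, localized at the morphisms that induce categorical equivalences of two-sided bar constructions, is the ∞-category of one-coloured ∞-operads. Every monad with slots admits such a morphism to one whose bar constructions are all quasicategories (Theorem 5.1.2).

For instance, one equational theory has the braid groups as the automorphism groups of its formal expressions. Another surjects onto the theory of commutative monoids and has all the inner horn fillers which that theory lacks.

The closest result we know is that coloured operads in sets, with a class of unary operations to be inverted, model ∞-operads. It is due to Arakawa, Carmona and Pratali [ACP], building on [Pra]. Here there is a single sort, no operations are marked for inversion, and the bar construction is itself the quasicategory. We use the description of ∞-operads as monads on spaces by Gepner, Haugseng and Kock [GHK] and Haugseng [Hau]. Our construction adapts the idea of Joyal and Tierney [JT] that a Reedy fibrant Segal space becomes a quasicategory when only the vertices of its spaces are kept.

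### Outline

- Section 2 collects facts on monads on spaces, operads and lifting conditions.
- Section 3 introduces monads with slots, and shows that a two-sided bar construction computes the operad they generate (Theorem 3.2.2).
- Section 4 defines *covers*, which are morphisms of monads satisfying a relative Mal'cev condition. We prove that covers of operads
  - have quasicategories as bar constructions (Theorem 4.2.1);
  - preserve bar constructions up to equivalence (Theorem 4.2.2);
  - always exist (Theorem 4.3.1).
- Section 5 deduces the main theorems and gives examples, including the embedding of an arbitrary small ∞-category in a bar construction (Theorem 5.2.3).

### Relevant background

We use the language of ∞-categories as in [HTT, HA], including Segal spaces and the covariant model structure. No result of [CFPS] is needed for the proofs.

### Notation and terminology

We write $\mathcal S$ for the ∞-category of spaces, and regard sets as discrete spaces. A natural number $n$ also denotes an $n$-element set, with $1=\{*\}$. Thus $U(n)$ is the free algebra of a monad $U$ on $n$ generators. A map of spaces is *surjective* if it is so on $\pi_0$. A natural transformation is *cartesian* if its naturality squares are pullbacks. Functors are applied to simplicial objects degreewise. Localizations of large categories are formed in a larger universe.

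For a monad $U$, an algebra $A$ and a right $U$-module $R$, the two-sided bar construction is
$$B(R,U,A)_n=RU^nA .$$
As in [CFPS], the face $d_0$ uses the action on $A$, so $d_n$ uses the action on $R$. We put $\mathrm{Bar}_U(A)=B(U,U,A)$.

## 2. Preliminaries on monads and simplicial spaces

### 2.1. Theories and operads

**Definition 2.1.1.** A *theory* is a monad on $\mathcal S$ that preserves sifted colimits. It is *ordinary* if it takes sets to sets. We write $\mathsf{Th}$ for the ∞-category of theories.

Ordinary theories are the same as finitary monads on $\mathsf{Set}$. We use the following standard facts; see [GGN, Appendix B], [Hau, §3], [GHK, §4] and [HA, §4.7.3].

- A theory $U$ is equivalently given by the ∞-category $\mathcal K_U$ of its free algebras on finite sets, with the coproduct-preserving functor $\mathsf{Fin}\to\mathcal K_U$.
- $\mathsf{Th}$ is presentable. Its limits and sifted colimits are computed by evaluating on finite sets.
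- The free theory on a signature is the ordinary monad of terms. The free theories on finite signatures generate $\mathsf{Th}$ under sifted colimits.
- The space $U(X)$ is naturally a colimit of the powers $X^n$, indexed by the pairs $(n,\,u\in U(n))$.
- For a morphism $\varphi:U\to V$, restriction of algebras has the left adjoint $\varphi_!A=|B(V,U,A)|$.

In particular, $\varphi_!\mathrm{Bar}_U(A)=B(V,U,A)$.

Let $\mathrm{Sym}(X)=\coprod_k X^k_{h\Sigma_k}$ be the theory of $E_\infty$-monoids. For a set $X$, this is the groupoid of finite sets labelled by elements of $X$.

**Definition 2.1.2.** An *operad* is a theory $P$ with a cartesian morphism $P\to\mathrm{Sym}$. Operads form a full subcategory $\mathsf{Op}\subseteq\mathsf{Th}_{/\mathrm{Sym}}$.

By [GHK] and [Hau], $\mathsf{Op}$ is the ∞-category of one-coloured ∞-operads, meaning ∞-operads with a chosen colour to which all colours are equivalent. An operad preserves pullbacks, and its multiplication is cartesian.

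For $U\in\mathsf{Th}_{/\mathrm{Sym}}$ and a map of finite sets $\alpha:k\to n$, let $U\langle\alpha\rangle$ be the fibre of $U(n)\to\mathrm{Sym}(n)$ over $\alpha$. For an operad $P$, this is the space of $k$-ary operations.

**Lemma 2.1.3.** *The subcategory $\mathsf{Op}$ is closed under sifted colimits, and its inclusion has a left adjoint $L$.*

*Let $T$ be free on operations $\omega$ of arity $n_\omega$, lying over maps $\alpha_\omega:k_\omega\to n_\omega$. Then $LT$ is the free theory on operations $\omega'$ of arity $k_\omega$ lying over $\mathrm{id}_{k_\omega}$, and the unit is*
$$\omega\longmapsto\omega'(x_{\alpha_\omega(1)},\dots,x_{\alpha_\omega(k_\omega)}).$$

*Proof.* The theory $U$ is an operad if and only if
$$U(X)\to U(1)\times_{\mathrm{Sym}(1)}\mathrm{Sym}(X)$$
is always an equivalence. Both sides preserve sifted colimits in $X$, so it suffices to test finite sets. Passing to fibres and using two-out-of-three, the condition says that all the maps $U\langle\mathrm{id}_k\rangle\to U\langle\alpha\rangle$ are equivalences. This is stable under sifted colimits.

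The functor $U\mapsto U\langle\alpha\rangle$ is corepresented by the free theory $F_\alpha$ on one operation over $\alpha$. Operads are therefore the local objects for the set of maps $F_\alpha\to F_{\mathrm{id}_k}$, so $L$ exists.

The morphism in the statement is a coproduct of such maps. Its target is an operad: the fibre over $\alpha:k\to n$ is the set of trees in the operations $\omega'$ with leaves numbered by $k$, independently of $\alpha$. ∎

### 2.2. Lifting conditions for simplicial spaces

Every simplicial space $X$ presents an ∞-category $\mathrm{ac}(X)$, where $\mathrm{ac}$ is left adjoint to the Rezk nerve. A map inverted by $\mathrm{ac}$ is a *categorical equivalence*. The functor $\mathrm{ac}$ preserves finite products and does not change the mapping spaces of a Segal space [Rez]. Between simplicial sets, the categorical equivalences are the weak equivalences of the Joyal model structure [JT].

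For a simplicial set $K$, put $X(K)=\mathrm{Map}(K,X)$. The following notions are standard; compare [SAG, §A.5].

**Definition 2.2.1.** A map $X\to Y$ of simplicial spaces *lifts against* $K\subseteq\Delta^n$ if the relative matching map
$$X_n\longrightarrow X(K)\times_{Y(K)}Y_n$$
is surjective. It is a *Kan fibration* if it lifts against all horns, and a *trivial fibration* if it lifts against all $\partial\Delta^n\subseteq\Delta^n$.

Each of these conditions is stable under composition and base change.

**Lemma 2.2.2.**

(a) *A trivial fibration is a categorical equivalence.*

(b) *Every theory preserves categorical equivalences. So does every functor $\varphi_!$ on simplicial algebras.*

(c) *Let $R$ be a theory preserving pullbacks. If $q$ lifts against $K\subseteq\Delta^n$, then so does $Rq$.*

*Proof.* (a) Represent the map by a Reedy fibration of Reedy fibrant bisimplicial sets. Its relative matching maps are Kan fibrations which are surjective on $\pi_0$, hence surjective in every degree $m$. Each row $X_{\bullet,m}\to Y_{\bullet,m}$ is thus a trivial Kan fibration of simplicial sets. A simplicial space is the colimit of its rows, and $\mathrm{ac}$ preserves colimits.

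(b) Categorical equivalences are closed under finite products and colimits. Apply the formulas for $U(X)$ and $\varphi_!A$ in Section 2.1.

(c) The functor $R:\mathcal S\to\mathcal S_{/R1}$ preserves finite limits, and relative matching objects in a slice are computed in $\mathcal S$. So the relative matching map of $Rq$ is $R$ applied to that of $q$. The colimit formula shows that $R$ preserves surjections. ∎

## 3. Monads with slots and the operads they generate

### 3.1. Slots and parameters

**Definition 3.1.1.** A *monad with slots* is a finitary monad $T$ on $\mathsf{Set}$ with a morphism of theories $T\to\mathrm{Sym}$. These form a full subcategory $\mathsf M\subseteq\mathsf{Th}_{/\mathrm{Sym}}$.

Since each $\mathrm{Sym}(n)$ is a groupoid, $\mathsf M$ is an ordinary category.

Concretely, each expression $t\in TX$ is given a finite set of slots, each filled by a variable in $X$. A variable has one slot. The slots of a substituted expression are coherently identified with the disjoint union of the slots of the expressions put into the slots of $t$. The expression may also depend on variables that fill no slot, and we call these *parameters*.

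**Example 3.1.2.** The slots of a word in the monoid monad are its positions, and there are no parameters. In the theory of racks, we can give $x\triangleleft y$ one slot, filled by $x$, and treat $y$ as a parameter.

We call $LT$ the operad *generated* by $T$. Suppose that $y$ is a parameter of $h(x,y)$. Then $h(x,u(x))$ and $h(x,v(x))$ are joined by a path in $LT$, for any unary operations $u$ and $v$. This is how an ordinary theory can describe homotopies.

### 3.2. The envelope

**Definition 3.2.1.** The *envelope* of $U\in\mathsf{Th}_{/\mathrm{Sym}}$ is the simplicial space
$$\mathrm{Env}(U)=B(\mathrm{Sym},U,1).$$
A morphism is a *bar equivalence* if it induces a categorical equivalence of envelopes.

For $T\in\mathsf M$, the $n$-simplices of the envelope are the finite families of elements of $T^n1$. For operads, this is the known description of the symmetric monoidal envelope by a bar construction [Web], [Koc, §2.3].

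**Theorem 3.2.2.** *For every $U\in\mathsf{Th}_{/\mathrm{Sym}}$, the unit $U\to LU$ is a bar equivalence. A morphism $f$ is a bar equivalence if and only if $Lf$ is an equivalence.*

The proof reduces to free theories, which we treat first. Let $T$ be free on a signature. Identify a term in $T1$ with its set of nodes, labelled by operation symbols, so that $*$ has no nodes. An $n$-simplex of $\mathrm{Bar}_T(1)$ is then a chain of terms $t_0\supseteq\dots\supseteq t_n$.

Call a pair $t\supseteq t'$ *shallow* if no node of $t\setminus t'$ is the parent of another node of $t\setminus t'$. Let $C_T\subseteq\mathrm{Bar}_T(1)$ consist of the chains for which $t_0\supseteq t_n$ is shallow. This is a simplicial subalgebra. In each degree it is freely generated by the constant chain at $*$ and the chains
$$\omega\supseteq\dots\supseteq\omega\supseteq *\supseteq\dots\supseteq *, \tag{3.1}$$
where $\omega$ denotes a term with one node.

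**Lemma 3.2.3.** *The inclusion $C_T\subseteq\mathrm{Bar}_T(1)$ is inner anodyne.*

*Proof.* For a weakly contractible simplicial set $S$, the inclusion
$$(\Delta^0\star S)\cup_S(S\star\Delta^0)\subseteq\Delta^0\star S\star\Delta^0 \tag{3.2}$$
is inner anodyne. Indeed, for $S=\Delta^0$ it is $\Lambda^2_1\subseteq\Delta^2$. For a horn $\Lambda^m_j\subseteq\Delta^m$, the relative version of (3.2) is the inner horn $\Lambda^{m+2}_{j+1}\subseteq\Delta^{m+2}$. The claim follows because the inclusion of a vertex in $S$ is anodyne.

Now consider the pairs $t\supseteq t'$ which are not shallow, in order of increasing size of $t\setminus t'$. For each, adjoin all chains that begin at $t$ and end at $t'$. This is a pushout of (3.2), with $S$ the nerve of the poset of terms strictly between $t$ and $t'$.

To see that $S$ is contractible, we use the usual argument for intervals in distributive lattices. Let $a$ consist of $t'$ and those nodes of $t\setminus t'$ that have no parent in $t\setminus t'$. Since the pair is not shallow, $a\in S$. For $s\in S$ we also have $s\cap a\in S$, and $s\supseteq s\cap a\subseteq a$ is a contraction. ∎

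*Proof of Theorem 3.2.2.* The functor $U\mapsto\mathrm{Sym}(U^n1)$ preserves sifted colimits, since composition of the underlying functors does so in each variable. By Lemma 2.1.3, $L$ preserves them as an endofunctor of $\mathsf{Th}_{/\mathrm{Sym}}$. For the first assertion it therefore suffices to consider a free theory $T$.

By Lemma 2.1.3, the theory $T'=LT$ is again free. The map $\mathrm{Bar}_T(1)\to\mathrm{Bar}_{T'}(1)$ sends the generators of $C_T$ bijectively to those of $C_{T'}$, as it replaces $\omega$ by $\omega'$ in (3.1). Extending scalars along the structure maps $\lambda,\lambda'$ to $\mathrm{Sym}$ gives a square
$$\begin{array}{ccc}
\lambda_!C_T&\longrightarrow&\lambda'_!C_{T'}\\
\downarrow&&\downarrow\\
\mathrm{Env}(T)&\longrightarrow&\mathrm{Env}(T').
\end{array}$$
The top map is a degreewise equivalence. The vertical maps are categorical equivalences by Lemmas 3.2.3 and 2.2.2(b). Hence the bottom map is one too.

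For the second assertion, it remains to show that a bar equivalence of operads is an equivalence. For an operad $P$, the action $\mathrm{Sym}\circ P\to\mathrm{Sym}$ is cartesian, so $\mathrm{Env}(P)$ is a Segal space. Its objects are finite sets, and its mapping space from $k$ to $1$ is $P\langle k\to1\rangle$. A bar equivalence of operads therefore induces equivalences on all spaces of operations. ∎

## 4. Covers and the compositional structure of their bar constructions

### 4.1. Lifting conditions for morphisms of monads

Let $\varphi:U\to V$ be a morphism of theories. A simplicial $U$-algebra $F$ is *degreewise free* if every $F_n$ is free on a set. It is *$\varphi$-anchored* if some element of $\pi_0|F|$ is fixed by every unary operation $u\in U(1)$ for which $\varphi(u)$ is homotopic to the identity operation.

**Definition 4.1.1.** The morphism $\varphi$ is *Mal'cev* if

- **(C1)** the unit $F\to\varphi_!F$ is a Kan fibration for every degreewise free $F$.

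It is a *cover* if in addition

- **(C2)** this map is a trivial fibration whenever $F$ is also $\varphi$-anchored;
- **(C3)** $U(X)\to V(X)$ is surjective for every set $X$.

**Example 4.1.2.** Identities are covers. If an ordinary theory has a Mal'cev operation, then its simplicial algebras are Kan complexes [CKP, JP]. Its morphism to the terminal theory is therefore Mal'cev.

**Lemma 4.1.3.** *Covers are stable under composition and base change.*

*Proof.* Let $\varphi:U\to V$ and $\psi:V\to W$ be covers. The unit for $\psi\varphi$ is the composite $F\to\varphi_!F\to\psi_!\varphi_!F$, and $\varphi_!F$ is degreewise free. If $F$ is $\psi\varphi$-anchored, then it is $\varphi$-anchored. Moreover, $\varphi_!F$ is then $\psi$-anchored, since unary operations of $V$ lift to $U$ by (C3). This proves stability under composition.

Next let $U'=U\times_VV'$, with projections $g:U'\to U$ and $\varphi':U'\to V'$. For a degreewise free $U'$-algebra $F$, the map $F\to\varphi'_!F$ is a base change of $g_!F\to\varphi_!g_!F$. A unary operation of $U$ over the identity of $V$ lifts to one of $U'$ over the identity of $V'$. Hence $g_!F$ is $\varphi$-anchored whenever $F$ is $\varphi'$-anchored.

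Condition (C3) is clear in both cases. ∎

### 4.2. Fillers for inner horns

**Theorem 4.2.1.** *Let $T$ be a finitary monad on $\mathsf{Set}$ and $T\to P$ a Mal'cev morphism of theories. Suppose that $P$ preserves pullbacks and has cartesian multiplication. Then $\mathrm{Bar}_T(A)$ is a quasicategory for every $T$-algebra $A$ in $\mathsf{Set}$.*

Taking $P=T$ recovers the case of monads of non-symmetric operads. Taking $P$ terminal recovers the case of Mal'cev theories.

**Theorem 4.2.2.** *Let $T\to P$ be a cover of an operad by a finitary monad on $\mathsf{Set}$.*

(a) *For every discrete $P$-algebra $A$, the map $\mathrm{Bar}_T(A)\to\mathrm{Bar}_P(A)$ is a trivial fibration.*

(b) *The induced morphism $LT\to P$ is an equivalence.*

Both theorems follow from the next lemma.

**Lemma 4.2.3.** *Let $T\to P\to R$ be morphisms of theories such that $R$ preserves pullbacks and the action $RP\to R$ is cartesian. Let $A\to A'$ be a morphism of $T$-algebras, where $A'$ is a $P$-algebra. Consider*
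$$p:B(T,T,A)\to B(P,T,A),\qquad r:B(R,T,A)\to B(R,P,A').$$

(a) *If $p$ is a Kan fibration, then $r$ lifts against all inner horns.*

(b) *If $p$ is a trivial fibration and $A\to A'$ is an equivalence, then $r$ is a trivial fibration.*

*Proof.* Write $r:X\to Y$. Let $\mathrm{Dec}$ be the décalage, with $(\mathrm{Dec}\,X)_m=X_{m+1}$, and let $\mathrm{Dec}\,X\to X$ be given by the last faces. By the definition of the bar construction,
$$\mathrm{Dec}\,X=B(RT,T,A),\qquad \mathrm{Dec}\,Y=B(RP,P,A'),$$
and the last faces are induced by the actions on $R$. The square
$$\begin{array}{ccc}
B(RP,T,A)&\longrightarrow&X\\
\downarrow&&\downarrow\\
\mathrm{Dec}\,Y&\longrightarrow&Y
\end{array}$$
is a pullback, since in degree $m$ it is the naturality square of $RP\to R$ at $T^mA\to P^mA'$. Hence the map
$$\mathrm{Dec}\,X\longrightarrow X\times_Y\mathrm{Dec}\,Y \tag{4.1}$$
is $Rp$.

Suppose that $p$ lifts against $K\subseteq\Delta^m$. By Lemma 2.2.2(c), so does (4.1). Let $D$ be the left adjoint of $\mathrm{Dec}$, so that $D\Delta^m=\Delta^{m+1}$. By adjunction, $r$ has the lifting property for
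$$DK\sqcup_K\Delta^m\longrightarrow\Delta^{m+1}.$$

Regard $|K|$ as a constant simplicial space, mapping to $DK$ through the last vertex. Then
$$DK\sqcup_{|K|}\Delta^0\simeq K\star\Delta^0,$$
since the two sides agree on simplices and on $\varnothing$, and preserve pushouts along monomorphisms. Put
$$K^+=(K\star\Delta^0)\cup\Delta^m\subseteq\Delta^{m+1}.$$
The map $DK\sqcup_K\Delta^m\to K^+$ is thus a pushout of $|K|\to\Delta^0$. It is left orthogonal to $r$ if $K$ is weakly contractible, and also if $r_0:RA\to RA'$ is an equivalence. In either case, $r$ lifts against $K^+\subseteq\Delta^{m+1}$.

For (a), take $K=\Lambda^m_k$ with $1\le k\le m$, so that $K^+=\Lambda^{m+1}_k$. For (b), take $K=\partial\Delta^m$ with $m\ge0$, so that $K^+=\partial\Delta^{m+1}$. The remaining case $\partial\Delta^0$ holds because $r_0$ is an equivalence. ∎

*Proof of Theorem 4.2.1.* Apply the lemma with $R=P$ and $A'=1$ to
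$$\mathrm{Bar}_T(A)\xrightarrow{\ p\ }B(P,T,A)\xrightarrow{\ r\ }\mathrm{Bar}_P(1)\longrightarrow\Delta^0 .$$
The map $p$ is a Kan fibration by (C1), so $r$ lifts against inner horns. Since the multiplication of $P$ is cartesian, $\mathrm{Bar}_P(1)$ is a Segal space, and the last map lifts against inner horns too. Hence so does the composite. ∎

*Proof of Theorem 4.2.2.* (a) If $A$ is empty, both bar constructions are empty. Otherwise $\mathrm{Bar}_T(A)$ is anchored, since its set of components is $A$, on which $T$ acts through $P$. So $p$ is a trivial fibration by (C2). Apply Lemma 4.2.3(b) with $R=P$ and $A'=A$, and compose.

(b) Apply Lemma 4.2.3(b) with $R=\mathrm{Sym}$ and $A=A'=1$. It shows that $\mathrm{Env}(T)\to\mathrm{Env}(P)$ is a trivial fibration. The claim follows from Lemma 2.2.2(a) and Theorem 3.2.2. ∎

### 4.3. Existence of covers

For the equivalence of homotopy theories we need covers of whole diagrams.

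**Theorem 4.3.1.** *Let $I$ be a small ordinary category, and let $f:T\to V$ be a morphism of $I$-diagrams in $\mathsf{Th}_{/\mathrm{Sym}}$ with every $T_i$ ordinary. Then $f$ factors as*
$$T\longrightarrow T'\xrightarrow{\ \varphi\ }V,$$
*where every $T'_i$ is ordinary and every $\varphi_i$ is a cover.*

The operations of $T'$ will be all the strict operations on a fibrant model of the generic $V$-algebra. The lifting conditions then come from the following known property of cosimplicial sets; compare [BK, X.4.2]. Write $K\otimes Z=\operatorname{colim}_{\Delta^m\to K}Z^m$.

**Lemma 4.3.2.** *Let $Z$ be a cosimplicial set and $K\subseteq\Delta^n$ a union of facets. Then $K\otimes Z\to Z^n$ is injective, except possibly for $K=\partial\Delta^1$. In that case it is injective if the equalizer of $d^0,d^1:Z^0\to Z^1$ is empty.*

*Proof.* Cofaces are split injections. For $n\ge2$, the set $K\otimes Z$ is obtained by gluing copies of $Z^{n-1}$ along copies of $Z^{n-2}$. Suppose that $d^ix=d^jy$ with $i<j$. We need $z$ with $x=d^{j-1}z$ and $y=d^iz$, and either equation implies the other.

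- If $j>i+1$, applying $s^i$ gives $x=d^{j-1}s^iy$.
- If $j=i+1$ and $i>0$, applying $s^{i-1}$ gives $x=d^{j-1}s^{i-1}y$.
- If $(i,j)=(0,1)$, applying $s^1$ gives $y=d^0s^0x$.

For $n=1$, applying $s^0$ to $d^0x=d^1y$ gives $x=y$, so this element lies in the equalizer. ∎

*Proof of Theorem 4.3.1.* For a diagram $U$ of theories, let $\mathcal K_U\to I$ be the cocartesian fibration with fibres $\mathcal K_{U_i}$. We denote its objects by $(i,n)$. Put $\mathcal K=\mathcal K_V$, represented by a quasicategory. Then $\mathcal K_T$ is an ordinary category, with a functor $f:\mathcal K_T\to\mathcal K$.

**Step 1: a strict model of the generic algebra.** Let $\mathbf A$ be the simplicial category of pairs $(j,C)$, where $C$ is a fibrant and cofibrant simplicial $T_j$-algebra, and
$$\mathbf A\big((j,C),(j',C')\big)=\coprod_{\beta:j\to j'}\mathrm{Map}_{T_j}(C,\beta^*C').$$
It contains $\mathcal K_T$. By the rigidification theorem, such simplicial algebras model the algebras of an ordinary theory in $\mathcal S$ [Bad], [HTT, 5.5.9.3]. The coherent nerve $N\mathbf A$ is therefore the ∞-category of pairs $(j,C)$ with $C$ a $T_j$-algebra in $\mathcal S$. Restriction along $f$ gives a functor $\rho:\mathcal K\to N\mathbf A$. By adjunction,
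$$\mathrm{Map}_{N\mathbf A}(x,\rho z)\simeq\mathrm{Map}_{\mathcal K}(fx,z), \tag{4.2}$$
naturally in $x\in\mathcal K_T$ and $z\in\mathcal K$.

Let $J$ be the contractible simplicial abelian group with $J_m=(\mathbb Z/2)^{m+1}$. Since $\pi_0\mathrm{Sym}$ is the commutative-monoid monad, $J$ is a $T_j$-algebra for every $j$, compatibly with the morphisms of $I$. Define simplicial functors from $\mathbf A$ to Kan complexes by
$$E_i(j,C)=I(i,j),\qquad Q(j,C)=C\times J .$$
Unstraightening and pulling back along $\rho$ turns them into left fibrations over $\mathcal K$, which we denote by the same letters. This procedure is strictly functorial and preserves products. Products and mapping spaces of these objects are henceforth taken over $\mathcal K$.

The value of $E_i\times Q^n$ at $(j,C)$ is the space of maps from $(i,n)$ to $(j,C\times J)$. We thus have a strict functor
$$c:\mathcal K_T^{\mathrm{op}}\to\mathsf{sSet}_{/\mathcal K},\qquad c(i,n)=E_i\times Q^n .$$
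Since $J$ is contractible, (4.2) identifies its image in $\mathrm{Fun}(\mathcal K,\mathcal S)$ with the functor $x\mapsto\mathrm{Map}_{\mathcal K}(fx,-)$. Likewise, $Q$ models the functor taking a free algebra to its underlying space.

**Step 2: the factorization.** Define
$$T'_i(n)=\mathrm{Hom}_{/\mathcal K}(E_i\times Q^n,\,Q),$$
the *set* of strict maps. Substitution makes $T'_i$ an ordinary theory, and the maps $E_j\to E_i$ make $T'$ an $I$-diagram. The functor $c$ gives a morphism $T\to T'$, and extends tautologically to a functor $c'$ on $\mathcal K_{T'}^{\mathrm{op}}$.

The values of $c'$ are equivalent to corepresentable functors. The Yoneda lemma therefore gives a functor $\varphi:\mathcal K_{T'}\to\mathcal K$ extending $f$.

This functor lies over $I$. Indeed, a morphism out of $(i,n)$ has the same image in $I$ as its composite with $(i,0)\to(i,n)$, and all morphisms out of $(i,0)$ come from $\mathcal K_T$. It preserves cocartesian morphisms and finite coproducts in the fibres, since these also come from $\mathcal K_T$ up to isomorphism. Hence it defines a morphism of diagrams $\varphi:T'\to V$ under $T$.

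**Step 3: a strict model of $\varphi_!$.** Fix $i$ and drop it from the notation. For a simplex $u$ of $E$, the set $Q_u$ of simplices of $E\times Q$ over $u$ is a $T'$-algebra. For a finitely presented $T'$-algebra $C$, let $\mathrm{Spec}\,C$ be the simplicial set over $E$ whose simplices over $u$ are the homomorphisms $C\to Q_u$. Put
$$H(C)=\mathrm{Map}(\mathrm{Spec}\,C,\,Q),$$
and extend $H$ to all $T'$-algebras by filtered colimits. Its values are Kan complexes.

We have $\mathrm{Spec}\,T'(n)=E\times Q^n$. By the Yoneda lemma, $H(T'(n))$ is therefore naturally equivalent to the underlying space of $\varphi_!T'(n)$. Its set of vertices is $T'(n)$. Passing to filtered colimits, we find that on free algebras the unit $C\to\varphi_!C$ is naturally modelled by the inclusion of vertices
$$C=H(C)_0\subseteq H(C). \tag{4.3}$$
This proves (C3).

**Step 4: the lifting conditions.** Let $F$ be a simplicial $T'$-algebra and $K\subseteq\Delta^n$ a union of facets. Write $H_K(F)$ for the strict limit of the $H(F_m)$ over the simplices $\Delta^m\to K$. We claim that
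$$H(F_n)\longrightarrow H_K(F) \tag{4.4}$$
is a Kan fibration, provided that $K\neq\partial\Delta^1$ or $F$ is $\varphi$-anchored.

Let $\sigma\in T'(1)$ be the operation that adds $1$ in the factor $J$ of $Q$. It is homotopic to the identity and fixes no simplex of $Q$. If $F$ is anchored, then $\sigma$ has a fixed point in $\pi_0F$.

Write $F$ as a filtered colimit of finitely presented simplicial algebras. These are finitely presented in each degree. In the anchored case, a cofinal family of them has a fixed point of $\sigma$ in $\pi_0$. Finite limits and Kan fibrations are stable under filtered colimits. For the claim, we may thus assume that $F$ is finitely presented, with such a fixed point if $K=\partial\Delta^1$.

Put $Z^\bullet=\mathrm{Spec}\,F_\bullet$. Then (4.4) is the restriction map
$$\mathrm{Map}(Z^n,Q)\longrightarrow\mathrm{Map}(K\otimes Z,Q).$$
The equalizer of $Z^0\rightrightarrows Z^1$ is $\mathrm{Spec}\,\pi_0F$, which is empty if $\sigma$ has a fixed point in $\pi_0F$. By Lemma 4.3.2, $K\otimes Z\to Z^n$ is a monomorphism. The claim follows, since $Q$ is fibrant in the covariant model structure, which is simplicial [HTT, §2.1.4].

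The claim also shows that the strict limits we need are homotopy limits. A nonempty proper union of facets is built by attaching one facet at a time, along a nonempty proper union of facets of lower dimension. For a horn $K$, induction therefore expresses $H_K(F)$ by iterated pullbacks along Kan fibrations. For anchored $F$, the claim says that $H(F_\bullet)$ is Reedy fibrant, which handles boundaries.

Finally, let $F$ be degreewise free. Let $K$ be a horn, or let $K$ be a boundary and $F$ anchored. By (4.3), the set of vertices of $H_K(F)$ is $F(K)$. Since (4.4) is a Kan fibration, the space
$$F(K)\times_{(\varphi_!F)(K)}(\varphi_!F)_n$$
is modelled by the strict pullback $F(K)\times_{H_K(F)}H(F_n)$. The set of vertices of this pullback is $F_n$, so $F_n$ surjects onto its components. This proves (C1) and (C2). ∎

### 4.4. Recovering the slots

For a cover of an operad, the slots are determined by the underlying monad.

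**Proposition 4.4.1.** *If $T\to P$ and $T\to P'$ are covers of operads by the same finitary monad on $\mathsf{Set}$, then the two morphisms $T\to\mathrm{Sym}$ are equivalent. In particular, $P\simeq P'$.*

*Proof.* Let $G=T^m$ with $m\ge0$, and decompose $G=\coprod_{t\in G1}G_t$. A natural transformation $G\to\mathrm{Sym}$ amounts to a finite set $k_t$ and a map $k_t\to\mathrm{Nat}(G_t,\mathrm{Id})$ for every $t$. We claim that these maps are bijective for the composite $T^m\to P^m\to\mathrm{Sym}$.

For a simplicial set $X$, the map $T^mX\to P^mX$ is a Kan fibration, by (C1) and Lemma 2.2.2(c). It factors through
$$G1\times_{P^m1}P^mX=\coprod_tX^{k_t}.$$
The projection from this object to $P^mX$ is a base change of a map of constant simplicial spaces, so it is right orthogonal to horns. Hence every $G_tX\to X^{k_t}$ is a Kan fibration.

Take $X=\Delta^n$. A functor applied degreewise preserves simplicial homotopies, so both $G_t\Delta^n$ and $(\Delta^n)^{k_t}$ are contractible. The fibres over vertices are therefore contractible Kan complexes, and every map from such a fibre to $\Delta^n$ is constant. On nonempty finite sets, each natural transformation $G_t\to\mathrm{Id}$ thus factors through the surjection $G_t\to\mathrm{Id}^{k_t}$. By the Yoneda lemma, the resulting map is a unique projection. This proves the claim.

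It follows that for every $m$, the two transformations $T^m\to\mathrm{Sym}$ are isomorphic in exactly one way. Since $\mathrm{Sym}$ takes sets to groupoids, the isomorphism for $m=1$ is one of monad morphisms as soon as it respects the unit and multiplication constraints. These are equations between isomorphisms for $m=0$ and $m=2$, so they hold. Theorem 4.2.2(b) now gives $P\simeq LT\simeq P'$. ∎

## 5. Ordinary monads as a model for ∞-operads

### 5.1. The main theorems

**Theorem 5.1.1.** *Every one-coloured ∞-operad $P$ has a cover by a finitary monad $T$ on $\mathsf{Set}$. For every such cover:*

(a) *$\mathrm{Bar}_T(A)$ is a quasicategory for every $T$-algebra $A$.*

(b) *For every discrete $P$-algebra $A$, this quasicategory is equivalent to the ∞-category presented by the Segal space $\mathrm{Bar}_P(A)$.*

(c) *The monad $T$, with no further structure, determines $P$ up to equivalence.*

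*Proof.* Apply Theorem 4.3.1 to the morphism $\mathrm{Id}\to P$. Then use Theorem 4.2.1, Theorem 4.2.2(a) with Lemma 2.2.2(a), and Proposition 4.4.1. ∎

Let $\mathsf M^q\subseteq\mathsf M$ be the full subcategory of monads with slots all of whose bar constructions are quasicategories. Let $W$ denote the bar equivalences.

**Theorem 5.1.2.**

(a) *Every $T\in\mathsf M$ admits a bar equivalence $T\to T'$ with $T'\in\mathsf M^q$.*

(b) *The functor $L$ induces equivalences of ∞-categories*
$$\mathsf M^q[W^{-1}]\ \simeq\ \mathsf M[W^{-1}]\ \simeq\ \mathsf{Op}.$$

We use Mazel-Gee's localization theorem [MG, Theorem 3.8]; see also [AC]. It states that $\mathcal C[W^{-1}]$ is presented by the simplicial space $[n]\mapsto|\mathrm{Fun}([n],\mathcal C)^W|$, where the superscript restricts to transformations with components in $W$. Applying it through categories of lifts, as we do below, is the method of Hinich's key lemma [Hin].

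*Proof.* (a) Factor $T\to LT$ as in Theorem 4.3.1. Then $T'\in\mathsf M^q$ by Theorem 4.2.1. The map $LT'\to LT$ is an equivalence by Theorem 4.2.2(b), and hence so is $LT\to LT'$. Now use Theorem 3.2.2.

(b) Let $\mathsf N$ be either $\mathsf M$ or $\mathsf M^q$. By Theorem 3.2.2, $W$ consists of exactly the morphisms inverted by $L$. By Mazel-Gee's theorem, it suffices to show that every fibre of
$$\mathrm{Fun}([n],\mathsf N)^W\longrightarrow\mathrm{Map}([n],\mathsf{Op})$$
is weakly contractible.

The fibre $\mathcal N_P$ over a diagram $P$ is the ∞-category of diagrams $T:[n]\to\mathsf N$ with a morphism $T\to P$ inducing $LT\simeq P$. By Theorems 4.2.1 and 4.2.2(b), it contains every objectwise cover of $P$ by ordinary theories. Theorem 4.3.1 provides one such cover $S^0\to P$. In particular, $\mathcal N_P$ is nonempty.

By subdivision, every map from a sphere to $|\mathcal N_P|$ is represented by a functor $T:\Pi\to\mathcal N_P$ from a finite poset. We work with diagrams on $I=\Pi\times[n]$, regarding $P$ and $S^0$ as constant along $\Pi$. Theorem 4.3.1 gives a factorization $T\to S^1\to P$ through an objectwise cover by ordinary theories. Applied again, it gives such a cover
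$$S^2\longrightarrow S^1\times_PS^0 .$$
By Lemma 4.1.3, $S^2\to P$ is also an objectwise cover. Thus
$$T\longrightarrow S^1\longleftarrow S^2\longrightarrow S^0$$
is a zigzag of functors $\Pi\to\mathcal N_P$, ending at a constant one. Every map from a sphere to $|\mathcal N_P|$ is therefore null-homotopic. ∎

### 5.2. The bar construction for particular operads

**Example 5.2.1.** Let $T$ cover $P=\mathrm{Sym}$. By (C3), $T$ surjects onto the commutative-monoid monad, so every commutative monoid $A$ is a $T$-algebra.

The groupoid $\mathrm{Sym}^{n+1}A$ consists of strings of finite sets $S_0\to\dots\to S_n$ with a labelling of $S_0$ in $A$. Hence $\mathrm{Bar}_T(A)$ is a quasicategory equivalent to the category of finite $A$-labelled sets, whose morphisms add labels along fibres. It surjects in each degree onto the bar construction for the commutative-monoid monad. For $A=\mathbb N$, the latter has unfillable inner horns [CFPS, §4.4].

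**Example 5.2.2.** Let $T$ cover the little disks operad $P=E_d$. A morphism in the Segal space $\mathrm{Bar}_P(1)$ is an operation whose inputs are decorated by further operations. If it is invertible, then its underlying map of finite sets is a bijection, so all the decorations are unary. The space of unary operations is contractible, and hence $\mathrm{Bar}_P(1)$ is complete.

The maximal Kan complex in the quasicategory $\mathrm{Bar}_T(1)$ therefore has the homotopy type
$$P(1)\simeq\coprod_{k\ge0}\mathrm{Conf}_k(\mathbb R^d)/\Sigma_k .$$
For $d=2$, the invertible partial evaluations from an expression with $k$ slots to itself form, up to homotopy, the braid group on $k$ strands.

Operads with only unary operations already suffice to produce all small ∞-categories.

**Theorem 5.2.3.** *For every small ∞-category $\mathcal C$, there is a finitary monad $T$ on $\mathsf{Set}$, all of whose bar constructions are quasicategories, with a fully faithful functor $\mathcal C\to\mathrm{Bar}_T(1)$. In particular, every homotopy type occurs as the space of partial evaluations between two formal expressions.*

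*Proof.* Let $\mathcal G$ be the coproduct of countably many copies of $\mathcal C$ and of each slice $\mathcal C_{/c}$. Then
$$\mathcal G\simeq\mathcal C\sqcup\mathcal G\simeq\mathcal C_{/c}\sqcup\mathcal G .$$
Let $M=\mathrm{Map}(\mathcal G,\mathcal G)$, and let $T$ cover the operad $P=M\times-$.

The Segal space $\mathrm{Bar}_P(1)$ is the décalage of the nerve of $M$. It therefore presents the full subcategory of $(\mathsf{Cat}_\infty)_{/\mathcal G}$ on the functors whose domain is equivalent to $\mathcal G$. The functor
$$c\longmapsto\big(\mathcal C_{/c}\sqcup\mathcal G\to\mathcal C\sqcup\mathcal G\simeq\mathcal G\big)$$
lands in this subcategory. It is fully faithful, since the mapping space between the images of $c$ and $c'$ is
$$\mathrm{Map}_{/\mathcal C}(\mathcal C_{/c},\mathcal C_{/c'})\times\mathrm{Map}_{/\mathcal G}(\mathcal G,\mathcal G)\simeq\mathrm{Map}_{\mathcal C}(c,c').$$
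Now apply Theorem 5.1.1. ∎

**Remark 5.2.4.** The monads constructed here have very many operations, and we do not know which operads have finitely presented covers. Nor do we classify all monads whose bar constructions are quasicategories. Theorem 4.2.1 is a sufficient condition, and Theorem 5.1.2 classifies those with slots up to bar equivalence.
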